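\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf Hill-type formula for Sturm-Liouville systems without infinite determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu and Wang showed that, for a Sturm-Liouville system with separated boundary conditions, the product $\prod_j(1-\la_j^{-1})$ over the eigenvalues is a quotient of two finite determinants. We give a short, self-contained proof of this Hill-type formula, with no sign condition on the coefficients. It uses only basic facts on linear differential equations, Gaussian elimination, the maximum principle and the Schwarz lemma. Trace class operators, Fredholm determinants, Lidskii's theorem and perturbation arguments are not needed. The Krein-type trace formula follows by taking logarithms.
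\end{abstract}

\bigskip

\noindent{\bf AMS Subject Classification:} 34B24, 34L15, 47E05

\bigskip

\noindent{\bf Key Words}. Hill-type formula, trace formula, algebraic multiplicity, Sturm-Liouville systems

\section{Introduction}

This paper concerns the eigenvalues of the Sturm-Liouville system
\begin{equation}\label{sl}
-(P\dot y+Qy)^{\cdot}+Q^T\dot y+(R+\la R_1)y=0,\qquad t\in[0,T].
\end{equation}
The coefficients are continuous real $n\times n$ matrix functions, $P,R,R_1$ are symmetric, and every $P(t)$ is invertible. Both $P$ and $R_1$ may be indefinite, and $R_1$ may be singular. With $x=P\dot y+Qy$ and $z=(x,y)^T$, we impose
\begin{equation}\label{bc}
z(0)\in\Lambda_0,\qquad z(T)\in\Lambda_1,
\end{equation}
where $\Lambda_0,\Lambda_1$ are Lagrangian subspaces of $\mathbb R^{2n}$. Eigenvalues need not be real, so all spaces are complexified.

Formulas that express an infinite determinant through a monodromy matrix go back to Hill's work on the lunar perigee. For Sturm-Liouville systems, the $S$-periodic case is treated in \cite{HOW1}, and the case (\ref{bc}) by Hu and Wang \cite{HW}. Our purpose is to simplify the proof of the main theorem of \cite{HW}.

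Some notation is needed for the statement. Put $Ay=-\dot x+Q^T\dot y+Ry$ on the domain
$$
\mathcal D=\{y:\ z\in W^{1,2}([0,T],\C^{2n})\ \text{and (\ref{bc}) holds}\}.
$$
For $P,Q\in C^1$ this is the $W^{2,2}$ domain written in \cite{HW}. For merely continuous coefficients it is $x$, rather than $\dot y$, that has to be differentiable. The equation $(A+\la R_1)y=f$ is equivalent to
\begin{equation}\label{ham}
\dot z=JB_\la z-\binom f0,\qquad
JB_\la=\begin{pmatrix}Q^TP^{-1}&R+\la R_1-Q^TP^{-1}Q\\ P^{-1}&-P^{-1}Q\end{pmatrix},
\end{equation}
where $J=\left(\begin{smallmatrix}0&-I_n\\ I_n&0\end{smallmatrix}\right)$. Let $\ga_\la(t)$ solve $\dot\ga_\la=JB_\la\ga_\la$, $\ga_\la(0)=I_{2n}$. Let $Z_i$ be a frame of $\Lambda_i$, that is, a $2n\times n$ matrix whose columns are a basis of $\Lambda_i$, and set
$$
M(\la)=(\ga_\la(T)Z_0,\,Z_1),\qquad g(\la)=\det M(\la).
$$

As in \cite{HW}, $A$ is assumed to be nondegenerate, meaning that $\ker A=0$. Let $w$ solve (\ref{ham}) with $\la=0$ and $w(0)=0$. The solutions of $Ay=f$ in $\mathcal D$ are then given by $z=w+\ga_0Z_0c$, where $M(0)\binom cd=-w(T)$. Hence nondegeneracy says that $g(0)\ne0$, and it makes $A:\mathcal D\to L^2$ bijective. Put $K=R_1A^{-1}$. The multiplicity of an eigenvalue $\la_j$ of (\ref{sl})--(\ref{bc}) is the algebraic multiplicity of $K$ at $-1/\la_j$, namely $\dim\bigcup_{k\ge1}\ker(K+1/\la_j)^k$.

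\begin{thm}[{\cite[Theorem 1.1]{HW}}]\label{thm1}
Let $A$ be nondegenerate, and list the eigenvalues $\la_j$ of {\rm(\ref{sl})--(\ref{bc})} according to multiplicity. Then $\sum_j|\la_j|^{-1}<\infty$ and
\begin{equation}\label{hill}
\prod_j(1-\la/\la_j)=\det(\ga_\la(T)Z_0,Z_1)\cdot\det(\ga_0(T)Z_0,Z_1)^{-1},\qquad\la\in\C.
\end{equation}
In particular, $\prod_j(1-\la_j^{-1})=g(1)/g(0)$. An empty product is read as $1$.
\end{thm}

The earlier proofs known to us pass through a third object, the Fredholm determinant $\det(I+\la K)$. In \cite{HW}, this determinant and $g$ are both expanded as products. Their zeros are matched for $R_1>0$ by a perturbation argument, and general $R_1$ is then reduced to that case. In \cite{HOW2}, which treats Hamiltonian systems, logarithmic derivatives are compared by means of the Green kernel. The shortest route we know splits $K$ into a Volterra operator and an operator of finite rank, as in \cite[Chapter IX]{GGK} and \cite[Theorem 3.2]{GM}. It needs $K$ to be of trace class, and it uses Lidskii's theorem twice: to discard the Volterra factor, and to turn the determinant into a product over eigenvalues.

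The usual proof of Lidskii's theorem \cite[Chapter 3]{Si} constructs the Fredholm determinant, bounds its growth, counts its zeros with Riesz projections, and applies Hadamard's factorization theorem. We perform the last three steps on the finite determinant $g$ instead, where each takes a few lines. Nothing is then left to construct or to compare, and even the compactness of $K$ is not used. The main step is to solve the boundary value problem with a nilpotent increment added to the spectral parameter, and to count the solutions in two ways.

\begin{rem}
The ingredients are classical, and we claim no novelty for the statements of the three lemmas below. What we offer is this route to Theorem \ref{thm1}, with every step proved. Lemma \ref{prod} is a case of Hadamard's theorem. Its proof follows Landau's method (see \cite[\S8.24]{Ti}), with a root and the Schwarz lemma in place of the Borel-Carath\'eodory inequality. The rescaling in Lemma \ref{growth} is a shortened form of the one in \cite{HW}. Lemma \ref{mult} is an instance of the multiplicity theorem for characteristic matrices, which rests on Keldysh's Jordan chains and the local Smith form; see \cite{Na,KV,MM}. For scalar problems with positive weight, factorizing the characteristic function is a standard device; see for instance \cite{FGKS}.
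\end{rem}

The second result of \cite{HW} is a direct consequence of (\ref{hill}).

\begin{thm}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, for every integer $m\ge1$,
\begin{equation}\label{trace}
\sum_j\frac1{\la_j^m}=m\sum_{k=1}^m\frac{(-1)^k}{k}\sum_{j_1+\cdots+j_k=m}\Tr(G_{j_1}\cdots G_{j_k}),
\end{equation}
where $j_1,\dots,j_k\ge1$ and the $n\times n$ matrices $G_k$ are given by {\rm(\ref{G})}.
\end{thm}

Section \ref{sec2} contains the whole proof of Theorem \ref{thm1}. Theorem \ref{thm2} is deduced in Section \ref{sec3}. The examples in Section \ref{sec4} show that Jordan blocks and nonreal eigenvalues do occur.

\section{Hill-type formula for separated boundary conditions}\label{sec2}

We begin with a lemma on entire functions.

\begin{lem}\label{prod}
Let $F$ be entire, with $F(0)=1$ and $|F(\la)|\le Ce^{C\sqrt{|\la|}}$ for some constant $C$. Then its zeros $\la_j$, repeated according to order, satisfy $\sum_j|\la_j|^{-1}<\infty$, and $F(\la)=\prod_j(1-\la/\la_j)$.
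\end{lem}

\begin{proof}
For $r\ge1$ choose a positive integer $q=O(\sqrt r)$ such that $|F|\le2^q$ on $|\la|\le3r$. Let $N(r)$ be the number of zeros with $|\la_j|\le r$, and consider the entire function
$$
h_r(\la)=F(\la)\Big/\prod_{|\la_j|\le r}(1-\la/\la_j).
$$
On $|\la|=3r$ each factor of the denominator has modulus at least $2$. By the maximum principle, $|h_r|\le2^{q-N(r)}$ on $|\la|\le 3r$. Since $h_r(0)=1$, we get $N(r)\le q=O(\sqrt r)$, and therefore $\sum_j|\la_j|^{-1}<\infty$.

In the disc $|\la|<r$ the function $h_r$ has no zeros, so $h_r=u^q$ with $u$ holomorphic, $u(0)=1$ and $|u|\le2$. The Schwarz lemma gives $|u(\la)-1|\le3|\la|/r$. Thus, for fixed $\la$,
$$
|h_r(\la)-1|\le(1+3|\la|/r)^q-1\le e^{3|\la|q/r}-1\longrightarrow0\qquad(r\to\infty).\qedhere
$$
\end{proof}

\begin{lem}\label{growth}
The function $g$ is entire, and $|g(\la)|\le Ce^{C\sqrt{|\la|}}$ for some constant $C$.
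\end{lem}

\begin{proof}
The Picard iterates for $\ga_\la(t)$ are polynomials in $\la$, and they converge uniformly for $t\in[0,T]$ and bounded $\la$. So $\ga_\la(t)$ is entire in $\la$. Put $\rho=\sqrt{1+|\la|}$. Passing from $(x,y)$ to $(x,\rho y)$ divides the upper right block of $JB_\la$ by $\rho$ and multiplies the lower left block by $\rho$. The new coefficient matrix has norm at most $C_1\rho$, with $C_1$ independent of $t$ and $\la$. By Gronwall's inequality, $\|\ga_\la(T)\|\le\rho e^{C_1T\rho}$. The claim follows, since $g(\la)$ is a fixed polynomial in the entries of $\ga_\la(T)$.
\end{proof}

It remains to identify the zeros of $g$.

\begin{lem}\label{mult}
Let $A$ be nondegenerate and $\la_0\ne0$. The order of vanishing of $g$ at $\la_0$ equals the algebraic multiplicity of $K$ at $\mu=-1/\la_0$.
\end{lem}

\begin{proof}
Put $\la(\eps)=-1/(\mu+\eps)$, regarded as a power series in $\eps$. Fix $k\ge1$, and write $\equiv$ for equality modulo $\eps^k$. We compute in two ways the dimension of the space $S_k$ of all
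$$
y=y_0+y_1\eps+\cdots+y_{k-1}\eps^{k-1},\quad y_i\in\mathcal D,\qquad\text{with}\quad (A+\la(\eps)R_1)y\equiv0 .
$$

First, substitute $f_i=Ay_i$ and multiply the equation by the invertible series $\mu+\eps$. It becomes $(K-\mu)f\equiv\eps f$, where $f=\sum_i f_i\eps^i$; that is,
$$
(K-\mu)f_0=0,\qquad (K-\mu)f_i=f_{i-1}\quad(1\le i<k).
$$
As $A$ is bijective, $y\mapsto f_{k-1}$ is an isomorphism of $S_k$ onto $\ker(K-\mu)^k$.

Second, by (\ref{ham}) the elements of $S_k$ correspond to the solutions $z=\sum_{i<k}z_i\eps^i$ of
$$
\dot z\equiv JB_{\la(\eps)}z,\qquad z(0)=Z_0c,\qquad z(T)=-Z_1d.
$$
Here $c,d$ range over $(\C[\eps]/(\eps^k))^n$, and they are determined by $z$ because $Z_0,Z_1$ are injective. The first congruence is a linear system of $2nk$ ordinary differential equations. The Taylor polynomial in $\eps$ of $\ga_{\la(\eps)}(t)Z_0c$ solves it with initial value $Z_0c$, so by uniqueness it equals $z$. The condition at $T$ now reads $M(\la(\eps))\binom cd\equiv0$. Hence $S_k$ is also isomorphic to the kernel of $M(\la(\eps))$ on $(\C[\eps]/(\eps^k))^{2n}$.

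This kernel is found by Gaussian elimination over power series. An entry of least order divides all the other entries, so it can be moved to the corner and used to clear its row and column. The determinant is not the zero series, because $g$ is entire and $g(0)\ne0$. Repeating the step, we therefore reach
$$
M(\la(\eps))=U(\eps)\diag(\eps^{k_1},\dots,\eps^{k_{2n}})V(\eps),\qquad k_i\ge0,
$$
with $U,V$ invertible matrices of power series. Multiplication by $\eps^{k_i}$ on $\C[\eps]/(\eps^k)$ has a kernel of dimension $\min(k,k_i)$. Comparing the two counts gives
$$
\dim\ker(K-\mu)^k=\sum_i\min(k,k_i).
$$
For large $k$ the right side is $\sum_ik_i$, the order of $g(\la(\eps))$ at $\eps=0$. Since $\la'(0)\ne0$, this is the order of $g$ at $\la_0$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm1}.}
By Lemma \ref{growth}, we may apply Lemma \ref{prod} to $F=g/g(0)$. By Lemma \ref{mult}, the zeros of $F$, repeated according to order, are the eigenvalues, repeated according to multiplicity. This gives (\ref{hill}).\hfill$\Box$

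\begin{rem}
Neither the symmetry of the coefficients nor the Lagrangian property was used. The boundary conditions need not be separated either. Suppose they say that $(z(0),z(T))=(W_0c,W_1c)$ for some $c\in\C^{2n}$, where $\binom{W_0}{W_1}$ is a $4n\times2n$ matrix of rank $2n$. Then the same proof applies with $M(\la)=\ga_\la(T)W_0-W_1$. This includes the $S$-periodic case.
\end{rem}

\section{Trace formula for separated boundary conditions}\label{sec3}

To prove Theorem \ref{thm2} we expand the logarithm of (\ref{hill}), as is done in \cite{HOW1,HW}. Write $B_\la=B_0+\la D$ with $D=\diag(0_n,-R_1)$, and let $\hat D=\ga_0^TD\ga_0$. Since $\ga_0$ is symplectic, $\Phi=\ga_0^{-1}\ga_\la$ solves $\dot\Phi=\la J\hat D\Phi$. Iteration gives
$$
\ga_\la(T)=\ga_0(T)\Big(I_{2n}+\sum_{k\ge1}\la^kF_k\Big),\qquad
F_k=\int_{T\ge t_1\ge\cdots\ge t_k\ge0}J\hat D(t_1)\cdots J\hat D(t_k)\,dt_k\cdots dt_1 .
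$$

Choose any $n\times2n$ matrix $L$ with kernel $\Lambda_1$, for example $L=Z_1^TJ$, and put $\mathcal P(X)=LXZ_0$. Take $L'$ with $L'Z_1=I_n$. Then $\binom L{L'}$ is invertible, and
$$
\binom L{L'}M(\la)=\begin{pmatrix}\mathcal P(\ga_\la(T))&0\\ *&I_n\end{pmatrix}.
$$
So $g(\la)$ is a nonzero constant multiple of $\det\mathcal P(\ga_\la(T))$, and we may define
\begin{equation}\label{G}
G_k=\mathcal P(\ga_0(T)F_k)\,\mathcal P(\ga_0(T))^{-1},\qquad k\ge1.
\end{equation}
The coordinates of \cite[Section 3]{HW} amount to one particular choice of $L$ and $Z_0$. Any other choice conjugates all the $G_k$ by the same matrix.

Formula (\ref{hill}) now reads $\prod_j(1-\la/\la_j)=\det(I_n+\sum_{k\ge1}\la^kG_k)$. For small $\la$ we take logarithms and use $\log\det=\Tr\log$ to obtain
$$
-\sum_{m\ge1}\frac{\la^m}m\sum_j\frac1{\la_j^m}
=\sum_{k\ge1}\frac{(-1)^{k+1}}k\Tr\Big[\Big(\sum_{i\ge1}\la^iG_i\Big)^k\Big].
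$$
The rearrangement on the left is justified by $\sum_j|\la_j|^{-1}<\infty$. Equating the coefficients of $\la^m$ gives (\ref{trace}), which proves Theorem \ref{thm2}.

\section{Examples}\label{sec4}

Take $n=2$, $T=\pi$, $Q=R=0$, Dirichlet conditions, and
$$
P=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad R_1=-PW,\qquad W=\begin{pmatrix}a&b\\c&a\end{pmatrix},\quad a,b,c\in\mathbb R.
$$
Then $R_1$ is symmetric and (\ref{sl}) becomes $\ddot y+\la Wy=0$. In terms of the entire function $s(\la)=\sin(\pi\sqrt\la)/(\pi\sqrt\la)$, we have $y(\pi)=\pi s(\la W)\dot y(0)$ whenever $y(0)=0$. Hence $g(\la)/g(0)=\det s(\la W)$.

For $a=b=1$ and $c=0$,
$$
s(\la W)=\begin{pmatrix}s(\la)&\la s'(\la)\\0&s(\la)\end{pmatrix}.
$$
Each eigenvalue $j^2$, $j\ge1$, has a one-dimensional eigenspace, but its multiplicity is $2$ by Lemma \ref{mult}. So counting eigenfunctions alone would not give (\ref{hill}).

For $a=0$ and $c=-b=1$ we get $\det s(\la W)=s(i\la)s(-i\la)$. The eigenvalues are $\pm ij^2$, and (\ref{hill}) at $\la=1$ is the familiar identity
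$$
\prod_{j\ge1}\Big(1+\frac1{j^4}\Big)=\frac{\cosh(\sqrt2\,\pi)-\cos(\sqrt2\,\pi)}{2\pi^2}.
$$

Finally, consider the scalar problem $\ddot y+\la y=0$ with $y(0)=0$ and $y(T)\cos\theta+\dot y(T)\sin\theta=0$, where $\theta\in[0,\pi/2]$. Up to a constant factor,
$$
g(\la)=\cos\theta\,\frac{\sin(T\sqrt\la)}{\sqrt\la}+\sin\theta\,\cos(T\sqrt\la).
$$
Differentiating (\ref{hill}) at $\la=0$ recovers the identity of \cite{HW},
$$
\sum_j\frac1{\la_j}=-\frac{g'(0)}{g(0)}=\frac{3T^2\sin\theta+T^3\cos\theta}{6(\sin\theta+T\cos\theta)}.
$$

\end{document}
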